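# Peak Age of Information in Priority Queues with Many Classes: Exact Distributions, Fast Evaluation and Optimal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one server that processes $k$ Poisson streams of status updates under static non-preemptive priorities, with a separate buffer for each stream. For buffers of size one, Xu and Gautam found the expected Peak Age of Information (PAoI) for exponential service times and small $k$, and bounded it for a common general service distribution. We obtain the exact transforms of both peak age and age for every $k$, class-dependent general service times and arbitrary buffer sizes, with the newest packet of a class served first. For finite buffers we compute the transforms and moments in polynomial time, although the state space is exponential in $k$. For buffers of size one we also determine how to order the priorities. With a common service distribution, giving priority to lower arrival rates minimizes the average PAoI. With distinct distributions, ordering by traffic intensity can fail, and it is NP-hard to come within a factor $2^{k^c}$ of the optimum, for any constant $c$.

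## I. Introduction

When many sensors report to one processor, some reports are more urgent than others. A static priority rule is the simplest way to favor them, but it makes the other streams less fresh. Age of Information (AoI) [1] measures this effect. The age $\Delta_i(t)$ of source $i$ is the time since the release of its newest processed packet. We write $\Delta_i$ for a random variable with the long-run distribution of this age over time, and $A_i$ for one with the long-run distribution of its peaks. The PAoI is $\mathbf E[A_i]$.

We consider the model of Xu and Gautam [2]. Class $j\in\{1,\dots,k\}$ arrives as a Poisson process of rate $\lambda_j>0$, and $\Lambda=\sum_j\lambda_j$. Its service times $P_j>0$ are i.i.d., with finite mean $b_j$ and Laplace–Stieltjes transform (LST) $\psi_j$. All arrival and service processes are independent. Service is non-preemptive, and a free server takes a packet from the nonempty buffer of smallest index. In the system M/G/1/1+$\sum1^*$, each buffer holds one packet and a new arrival replaces a waiting packet of its class.

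The exact analysis of this system in [2] needs exponential service times and a Markov chain with $k2^k+1$ states. For general service times, [2] gives an upper bound, evaluated when all classes have the same distribution. The distribution of peak age is left as future work. Ordering the classes by increasing traffic intensity $\lambda_jb_j$ is proved optimal there for infinite First Come First Serve (FCFS) buffers. It is asserted without proof to be optimal for buffers of size one as well.

Our contributions are the following.

1. We give the exact PAoI of M/G/1/1+$\sum1^*$, and the LSTs of $A_i$ and $\Delta_i$, for every $k$ and arbitrary class-dependent service distributions (Theorems 2 and 3).
2. We prove the ordering assertion of [2] when the service distribution is common (Theorem 4). In general the assertion is false, and the best order is NP-hard even to approximate (Theorem 5 and Section V).
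3. We extend the transforms to any combination of finite and infinite buffers under Last Come First Serve (LCFS) (Theorem 6). This includes the infinite-buffer LCFS system, for which [2] gives the mean peak.
4. For finite buffers, we compute the transforms and moments in time polynomial in the total buffer size, the size of the parameters and the number of bits required (Theorem 8).

Section II reviews earlier work. Section III treats buffers of size one, and Section IV treats arbitrary buffers and computation. Section V gives a numerical example, and Section VI concludes.

## II. Related Work

Costa et al. [3] analyzed packet replacement for one source. Inoue et al. [4] related the distributions of age and peak age, and derived both for single-source queues with general service times. Kaul and Yates [5] and Maatouk et al. [6] found mean ages in priority systems with exponential service. Xu, Hou and Gautam [7] obtained transforms for one buffer with i.i.d. server vacations, and the PAoI of polling systems. Gamgam and Akar [8] found age distributions for per-source buffers under two symmetric policies, using exponential service and matrices of size exponential in $k$. Karasakal et al. [9] recently treated M/M/1/1+$\sum1^*$ with time-varying rates, obtaining mean age and mean peak age from a linear system of dimension $(2k+2)(k2^k+1)$.

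Several of our tools are classical. Building priority busy periods one class at a time is the delay-cycle method [10]. Blondia [11] obtained queue-length distributions and waiting-time transforms for finite-capacity priority queues with class-dependent service times and vacations; see also Takenaka [12]. Lemma 1 belongs to this line of work, and we claim no novelty for it. Theorem 2 combines it with the peak-age decomposition of [2]. Tracking an exponential of the age through linear updates is in the spirit of Yates [13], and Theorem 6 uses first-passage matrices as in Neuts [14]. Priority to the lowest failure rate is a known optimal rule for the availability of repairable systems [15], [16], and the coupling in Theorem 4 is in that tradition.

However, waiting-time distributions do not determine the distribution of peak age. A peak involves two successive packets, and these are dependent through the buffers of the other classes. Moreover, the busy-period recursion evaluates the $\psi_j$ at exponentially many points. To our knowledge, the age and peak-age distributions for general $k$, the polynomial-time evaluation, and the two ordering theorems are new.

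## III. Queues with Buffer Size One

Let $\gamma=\min_j\psi_j(\Lambda)>0$. At most $k+1$ packets are present when a service starts, and with probability at least $\gamma^{k+1}$ all of them leave before another arrives. The mean busy period is therefore finite, and the long-run averages below exist by regeneration.

Call a service completion *$l$-clear* if buffers $1,\dots,l$ are empty just before the next packet is selected. The $l$-clear completions cut each busy period into *level-$l$ blocks*. Level-$0$ blocks are single services, and level-$k$ blocks are busy periods. The *type* of a block is the class of its first packet.

Once that packet has entered service, buffers $1,\dots,l$ are empty. Hence, given its type $j$, a level-$l$ block is independent of the past and of the arrivals of classes $l+1,\dots,k$. Let $\varphi_{l,j}$ be the LST of its length.

**Lemma 1.** *We have $\varphi_{0,j}=\psi_j$ and, for $l\ge1$ and $u\ge0$,*
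$$\varphi_{l,j}(u)=\varphi_{l-1,j}(u+\lambda_l)+\big[\varphi_{l-1,j}(u)-\varphi_{l-1,j}(u+\lambda_l)\big]\varphi_{l,l}(u).\tag{1}$$
*For $j=l$ the bracket is at most $1-\gamma$, so (1) determines $\varphi_{l,l}$ and then every $\varphi_{l,j}$.*

*Proof.* A level-$l$ block of type $j$ begins with a level-$(l-1)$ block of type $j$, of length $T$. If no class $l$ packet arrives during $T$, the block ends. Otherwise a class $l$ service starts with buffers $1,\dots,l$ empty, and the remainder is an independent copy of a level-$l$ block of type $l$. This gives (1).

For $j=l$ the bracket is $\mathbf E[e^{-uT}(1-e^{-\lambda_lT})]\le1-\varphi_{l-1,l}(\lambda_l)$. If nothing arrives during the first service, then no class $l$ packet arrives during $T$. So $\varphi_{l-1,l}(\lambda_l)\ge\psi_l(\Lambda)\ge\gamma$. ∎

### A. Exact Analysis for M/G/1/1+$\sum1^*$ Type Queues

Let $q$ be the fraction of time the server is idle, and let $\theta_i$ be the rate of class $i$ services.

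**Theorem 2.** *Put $x_{ij}=\lambda_j$ for $j<i$ and $x_{ij}=x_j$ for $j\ge i$, where $x_k,\dots,x_1$ are defined successively by*
$$x_i\,\varphi_{i-1,i}(\lambda_i)=\lambda_i+\sum_{j\ne i}x_{ij}\big[1-\varphi_{i-1,j}(\lambda_i)\big].\tag{2}$$
*Then $q=(1+\sum_jx_jb_j)^{-1}$, $\theta_i=qx_i$, and*
$$\mathbf E[A_i]=b_i+\frac1{\lambda_i}+\frac1{x_i}\sum_{j=1}^k\big[x_jb_j+x_{ij}\varphi'_{i-1,j}(\lambda_i)\big].\tag{3}$$
*Moreover,*
$$1/\theta_i\le\mathbf E[A_i]\le1/\theta_i+b_i+1/\lambda_i.\tag{4}$$

*Proof.* Set $x_j=\theta_j/q$; we show that these numbers satisfy (2). Every service of a class $j\ge i$ starts a level-$(i-1)$ block. A service of a class $j<i$ does so only if it starts a busy period. Level-$(i-1)$ blocks of type $j$ therefore occur at rate $qx_{ij}$.

Buffer $i$ is empty at the start of each such block. So a class $i$ service starts exactly when a class $i$ packet finds the system idle, or when a block containing a class $i$ arrival ends. Thus
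$$\theta_i=q\lambda_i+q\sum_jx_{ij}\big[1-\varphi_{i-1,j}(\lambda_i)\big],$$
which is (2). The formula for $q$ follows from $1-q=\sum_j\theta_jb_j$.

A peak is the waiting time $G_i$ of one served packet, plus the time between its service start and the next one of its class, plus the next service time. Hence $\mathbf E[A_i]=\mathbf E[G_i]+1/\theta_i+b_i$. A block of length $T$ contributes to the total waiting time of served class $i$ packets the mean amount
$$\int_0^Ta\lambda_ie^{-\lambda_ia}\,da=\frac{1-e^{-\lambda_iT}}{\lambda_i}-Te^{-\lambda_iT}.$$
Summing over blocks gives $\theta_i\mathbf E[G_i]=\theta_i/\lambda_i-q+q\sum_jx_{ij}\varphi'_{i-1,j}(\lambda_i)$. This proves (3). It also shows that $\mathbf E[G_i]\le1/\lambda_i$, which gives (4). ∎

### B. Distributions of Peak Age and Age

Fix a class $i$ and $s>0$. Cut time into *segments*, namely the idle periods and the level-$(i-1)$ blocks. For a segment of length $T$, let $\xi=1$ if a class $i$ packet arrives in it, and $\xi=0$ otherwise. The arrival that ends an idle period belongs to that period. If $\xi=1$, let $a$ be the time from the last class $i$ arrival to the end of the segment.

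Let $Y(t)$ be the time since the release of the newest class $i$ packet that has *entered service*. It grows at unit rate during a segment, and it is reset to $a$ at the end of the segment if $\xi=1$. Give each segment the weight
$$W=\begin{pmatrix}1&\xi e^{-sa}&0\\0&(1-\xi)e^{-sT}&g\\0&0&1\end{pmatrix},\qquad g=\begin{cases}\xi e^{-sT}&\text{(peak case)},\\(1-e^{-sT})/s&\text{(age case)}.\end{cases}$$
Right multiplication by $W$ carries the row vector $(1,e^{-sY},\Sigma)$ from the start of the segment to its end. In the peak case, $\Sigma$ is the running sum of $e^{-sY}$ over the peaks of $Y$. In the age case, it is the running integral of $e^{-sY}$. The weight of consecutive segments is the ordered product of their weights.

For $l\ge i$, let $M_{l,j}(u)=\mathbf E[e^{-uT}W]$, where $T$ and $W$ are the length and weight of a level-$l$ block of type $j$. For $l<i$, let $M_{l,j}$ be the scalar $\varphi_{l,j}$.

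Next let $K_{l,j}(u,z)=\mathbf E[e^{-uT}z^nW]$ for a level-$(l-1)$ block of type $j$ that contains $n$ arrivals of class $l$. The factor $W$ is omitted when $l<i$. With $u_z=u+\lambda_l(1-z)$, independence of these arrivals gives
$$K_{l,j}(u,z)=M_{l-1,j}(u_z)\qquad(l\ne i).\tag{5}$$
For $l=i$, write $\varphi=\varphi_{i-1,j}$ and $\bar u=u+s+\lambda_i$. Then
$$K_{i,j}(u,z)=\begin{pmatrix}\varphi(u_z)&\dfrac{\lambda_iz\,[\varphi(u_z)-\varphi(\bar u)]}{s+\lambda_iz}&0\\0&\varphi(\bar u)&\hat g\\0&0&\varphi(u_z)\end{pmatrix}.\tag{6}$$
Here $\hat g=\varphi(u_z+s)-\varphi(\bar u)$ in the peak case, and $\hat g=[\varphi(u_z)-\varphi(u_z+s)]/s$ in the age case. The $(1,2)$ entry comes from conditioning on the last arrival:
$$\mathbf E[z^n\xi e^{-sa}\mid T]=\int_0^T\lambda_iz\,e^{-(s+\lambda_i)a}e^{-\lambda_i(1-z)(T-a)}\,da.$$

**Theorem 3.** *Starting from $M_{0,j}=\psi_j$, the $M_{l,j}$ are determined by (5), (6) and*
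$$M_{l,j}(u)=K_{l,j}(u,0)+\big[K_{l,j}(u,1)-K_{l,j}(u,0)\big]M_{l,l}(u).\tag{7}$$
*Let $\delta_{ij}$ be the Kronecker delta. Put $g_j=\delta_{ij}\Lambda/(\Lambda+s)$ in the peak case and $g_j=1/(\Lambda+s)$ in the age case, and define*
$$C=\sum_{j=1}^k\frac{\lambda_j}{\Lambda}\begin{pmatrix}1&\delta_{ij}&0\\0&\frac{(1-\delta_{ij})\Lambda}{\Lambda+s}&g_j\\0&0&1\end{pmatrix}M_{k,j}(0),\qquad Z(s)=C_{13}+\frac{C_{12}C_{23}}{1-C_{22}}.$$
*Write $Z^A$ and $Z^\Delta$ for $Z$ in the peak and age cases. Then*
$$\mathbf E[e^{-sA_i}]=\psi_i(s)\frac{Z^A(s)}{Z^A(0^+)},\qquad\mathbf E[e^{-s\Delta_i}]=\psi_i(s)\frac{Z^\Delta(s)}{Z^\Delta(0^+)}.\tag{8}$$

*Proof.* Weights multiply under concatenation, so the decomposition in Lemma 1 gives (7). For $j=l$ the bracket is triangular, with diagonal entries in $[0,1-\gamma]$. Hence (7) has a unique solution.

A *cycle* is an idle period together with the next busy period. The cycle weights $W^{(n)}$ are i.i.d. with mean $C$. Let $y_n$ be the value of $e^{-sY}$ at the start of cycle $n$. Then $y_{n+1}=W^{(n)}_{12}+y_nW^{(n)}_{22}$, and $\Sigma$ grows by $W^{(n)}_{13}+y_nW^{(n)}_{23}$ during the cycle.

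We have $W^{(n)}_{22}=0$ with probability at least $\lambda_i/\Lambda$, so $y_n$ eventually agrees with a stationary ergodic sequence. Since $y_n$ is independent of $W^{(n)}$, this sequence has mean $C_{12}/(1-C_{22})$. Thus $\Sigma$ grows on average by $Z(s)$ per cycle. By monotone convergence, $Z(0^+)$ is the mean number of peaks per cycle or the mean cycle length. So $Z(s)/Z(0^+)$ is the LST of the peaks of $Y$, or of $Y$ over time.

It remains to pass from $Y$ to $\Delta_i$. Let the packet causing the $n$th reset of $Y$ have waiting time $G_n$ and service time $P^{(n)}$, and let $Y_n$ be the next peak of $Y$. Between these two resets, $Y$ runs from $G_n$ to $Y_n$. Between the corresponding completions, $\Delta_i$ runs from $G_n+P^{(n)}$ to the peak $Y_n+P^{(n+1)}$. The integrals of $e^{-sY}$ and $e^{-s\Delta_i}$ over these intervals are
$$\frac{e^{-sG_n}-e^{-sY_n}}{s}\quad\text{and}\quad\frac{e^{-s(G_n+P^{(n)})}-e^{-s(Y_n+P^{(n+1)})}}{s}.$$
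Each service time is independent of the history up to its start. By the strong law for bounded martingale differences, every factor $e^{-sP^{(n)}}$ may be replaced by $\psi_i(s)$ in long-run averages. This proves (8). ∎

By Theorem 2, the constants in (8) are $Z^A(0^+)=x_i/\Lambda$ and $Z^\Delta(0^+)=1/(q\Lambda)$.

### C. Priority Order with a Common Service Distribution

When all classes have the same service distribution, ordering by traffic intensity means ordering by arrival rate. This order is optimal, even with weights that favor the slower sources.

**Theorem 4.** *Suppose all classes have the same service distribution, $\lambda_1\le\dots\le\lambda_k$, and $\omega_1\ge\dots\ge\omega_k\ge0$. Then the order $1,\dots,k$ minimizes $\sum_j\omega_j\mathbf E[A_j]$ among all static priority orders.*

*Proof.* Block lengths no longer depend on the type. For a given order, let $T_l$, $\varphi_l$ and $R_l$ be the length, LST and rate of the level-$l$ blocks. Then $R_l\mathbf E[T_l]=1-q$ and $R_k=q\Lambda$. If the class in position $l$ has rate $y$, then $R_l=R_{l-1}\varphi_{l-1}(y)$. By Theorem 2, the PAoI of that class is $b+1/y+\epsilon$, where $b$ is the common mean service time and
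$$\epsilon=\frac{R_{l-1}\mathbf E[T_{l-1}(1-e^{-yT_{l-1}})]}{R_{l-1}\mathbf E[1-e^{-yT_{l-1}}]+qy}.\tag{9}$$

Take two orders that differ only in positions $t$ and $t+1$. These positions hold classes of rates $\alpha\le\beta$ and weights $\omega_\alpha\ge\omega_\beta$. Call the order with $\alpha$ first *good* and the other *bad*. It suffices to show that the good order is no worse. In each system, divide the numerator and denominator of (9) by $R_{t-1}$, and put $c=q/R_{t-1}$.

*Step 1: a coupling.* List the level-$(t-1)$ blocks consecutively, skipping idle periods. Their lengths $X_1,X_2,\dots$ are i.i.d., with the same law in both systems. For each class in position $t$ or later, consider the indicator that it has an arrival in block $n$. Given the lengths, these indicators are independent, with mean $1-e^{-yX_n}$ for a class of rate $y$. They determine all higher-level blocks, because a level-$l$ block ends exactly when a level-$(l-1)$ block ends without an arrival for position $l$.

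Use the same lengths in both systems, and the same indicators for positions beyond $t+1$. Let $U_n,V_n$ be the indicators for positions $t,t+1$. Let $B_n=1$ if buffer $t+1$ is full at the start of block $n$, and $B_n=0$ otherwise. Then
$$B_{n+1}=U_n\max(B_n,V_n),$$
and a level-$(t+1)$ block ends with block $n$ exactly when $U_n=V_n=B_n=0$.

Let primes denote the bad system. Starting from $B_1=B_1'=0$, we maintain $B_n\le B_n'$ as follows.

- If $B_n=0$, take $(U'_n,V'_n)=(V_n,U_n)$.
- If $B_n=B_n'=1$, take $U_n\le U_n'$, which is possible since $\alpha\le\beta$.

In both cases $B_{n+1}\le B'_{n+1}$, and a bad level-$(t+1)$ block can end at $n$ only if a good one does.

This property passes to each level $l>t+1$ by induction. If a bad level-$l$ block ends at $n$, its last level-$(l-1)$ block has no arrival for position $l$. Neither does the good level-$(l-1)$ block ending at $n$, which is contained in it. So at every level $l\ge t+1$, each bad block is a union of good blocks.

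*Step 2: the other classes.* Since $c\Lambda=R_k/R_{t-1}$, the good system has the larger $c$. For positions $l<t$, nothing else in the normalized (9) changes.

For $l>t+1$, the remaining terms are the long-run sums of $T(1-e^{-yT})$ and of $1-e^{-yT}$ over level-$(l-1)$ blocks, per level-$(t-1)$ block. The first function of $T$ is superadditive and the second is subadditive. So the good system has the smaller numerator and the larger denominator. Thus no class outside the pair is worse off in the good system.

*Step 3: the pair.* Expression (9) decreases in $c$, so we may use the $c$ of the bad system for both orders. Put
$$f(y)=\mathbf E[e^{-yX_1}],\quad v=1-f,\quad w=-f',\quad J=\mathbf E[(1-e^{-\alpha X_1})(1-e^{-\beta X_1})].$$
For $(x,y)$ equal to $(\alpha,\beta)$ or $(\beta,\alpha)$, put
$$d_x=f(x)+J=v(y)+f(\alpha+\beta),\qquad\kappa_x=\frac{f(x)}{d_x},\qquad z_y=\frac{cy}{v(y)}.$$

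In position $t$, the class of rate $y$ has
$$\epsilon_{\rm I}(y)=\frac{w(0)-w(y)}{v(y)+cy}.$$
If instead it follows the class of rate $x$, then $R_t/R_{t-1}=f(x)$. By (1), $\varphi_t(y)=f(x+y)/[v(y)+f(x+y)]$. Substituting this and its derivative into (9) gives
$$\epsilon_{\rm II}(y|x)=\frac{w(0)-\kappa_xw(y)+\kappa_xv(y)[w(y)-w(\alpha+\beta)]/d_x}{\kappa_xv(y)+cy}.$$
With $h(y)=w(y)/v(y)+\epsilon_{\rm I}(y)$, the cost of going second is
$$D(y|x):=\epsilon_{\rm II}(y|x)-\epsilon_{\rm I}(y)=\frac{(1-\kappa_x)h(y)}{\kappa_x+z_y}+\frac{w(y)-w(\alpha+\beta)}{d_x+z_yd_x^2/f(x)}\ \ge0.\tag{10}$$
We show term by term that $D(\beta|\alpha)\le D(\alpha|\beta)$.

For the first term, $\kappa_\alpha\ge\kappa_\beta$, and $z_\beta\ge z_\alpha$ because $v$ is concave with $v(0)=0$. Also $h(\beta)\le h(\alpha)$, because $w'\le0$ and
$$h'=w'\Big(\frac1v-\frac1{v+cy}\Big)-\frac{w^2}{v^2}-\frac{(w(0)-w)(w+c)}{(v+cy)^2}\le0.$$

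For the second term, the numerators are ordered because $w(\beta)\le w(\alpha)$. Since $z_\beta\ge z_\alpha$, the denominator in $D(\beta|\alpha)$ exceeds the one in $D(\alpha|\beta)$ by at least
$$[f(\alpha)-f(\beta)]\Big[1+z_\alpha-\frac{z_\alpha J^2}{f(\alpha)f(\beta)}\Big].$$
In the bad system, $c\alpha\le c\Lambda\le R_{t+1}/R_{t-1}=f(\beta)f(\alpha+\beta)/d_\beta$. Therefore
$$\frac{z_\alpha J^2}{f(\alpha)f(\beta)}\le\frac{f(\alpha+\beta)}{f(\alpha)}\cdot\frac J{d_\beta}\cdot\frac J{v(\alpha)}\le1,$$
and the excess is nonnegative.

It follows that $\omega_\beta D(\beta|\alpha)\le\omega_\alpha D(\alpha|\beta)$. So the weighted PAoI of the pair is also no larger in the good order. ∎

### D. Priority Order with Distinct Service Distributions

Without a common service distribution, no efficiently computable rule is even roughly optimal, unless P = NP.

**Theorem 5.** *Fix $c\ge1$. Unless P = NP, no polynomial-time algorithm always finds an order whose average PAoI $\frac1k\sum_i\mathbf E[A_i]$ is within a factor $2^{k^c}$ of the minimum. This holds for integer arrival rates and service times that take finitely many integer values with rational probabilities.*

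*Proof.* In 3-Partition we are given integers $B,a_1,\dots,a_{3m}$ with $B/4<a_j<B/2$ and $\sum_ja_j=mB$. We must decide whether the $a_j$ can be split into $m$ groups of sum $B$. This is NP-complete even when $B$ is bounded by a polynomial in $m$ [17]. We may assume that $m$ is large.

*Step 1: a sequencing problem.* Create one class of rate $a_j$ for each $j$, $m$ *marker* classes of rate $1$, and one *extra* class of rate $B$. Then $k=4m+1$ and $\Lambda=m(B+1)+B\ge k$. The function $\Gamma(y)=3\Lambda y^2-y^3$ is strictly increasing on $[0,\Lambda]$. For each class put
$$h_j(y)=\Gamma(y)-\Gamma(y-\lambda_j),$$
and add $3(y-t(B+1))^2$ if $j$ is the $t$th marker. Each $h_j$ is a concave polynomial with integer coefficients; for a marker it is linear. Also $h'_j(y)\ge1$ for $y=1,\dots,\Lambda$.

Given an order, relabel the classes by position and put $\Lambda_l=\lambda_1+\dots+\lambda_l$. Telescoping gives
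$$\Phi:=\sum_{l<k}h_l(\Lambda_l)=\Gamma(\Lambda-\lambda_k)+3\sum\big(\Lambda_l-t(B+1)\big)^2,$$
where the last sum is over the markers $t$ in positions $l<k$. The extra class has the largest rate, so the integer $\Phi$ is at least $\Gamma(\Lambda-B)$. Equality holds exactly when the extra class is last and each marker $t$ has $\Lambda_l=t(B+1)$. Such an order exists if and only if the partition exists.

*Step 2: the service times.* Let $V$ be a polynomially bounded integer that is at least $|h_j(y)|$, $h_j'(y)$ and $|h_j(y)-yh_j'(y)|$ for all $j$ and $y=1,\dots,\Lambda$. Let $\sigma=(k\Lambda)^{\lceil c\rceil+2}$.

For $y=1,\dots,\Lambda$, let $P_j=\sigma h_j'(y)$ with probability $p_{jy}$. Here $p_{jy}$ is a power of $1/2$ lying between $1$ and $4$ times
$$\exp\big(-\sigma[4V+h_j(y)-yh'_j(y)]\big).$$
With the remaining probability let $P_j=5\sigma V$. These distributions can be written down in polynomial time.

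By concavity, $h_j(y)+(x-y)h_j'(y)\ge h_j(x)$, with equality at $y=x$. Hence, for $x=1,\dots,\Lambda$,
$$e^{-\sigma[4V+h_j(x)]}\le\psi_j(x)\le5\Lambda\,e^{-\sigma[4V+h_j(x)]}.\tag{11}$$
In particular $\delta^2\le\psi_j(x)\le\delta\le1/2$, where $\delta=5\Lambda e^{-3\sigma V}$.

*Step 3: the PAoI.* Consider a level-$(l-1)$ block of type $l$ with no class $l$ arrival. Either no packet of classes $1,\dots,l$ arrives during its first service, or it has at least two services and the first two contain no class $l$ arrival. Thus
$$\psi_l(\Lambda_l)\le\varphi_{l-1,l}(\lambda_l)\le\psi_l(\Lambda_l)+\delta^2\le2\psi_l(\Lambda_l).$$
Also $\varphi_{l-1,j}(\lambda_l)\le\psi_j(\lambda_l)\le1/2$ for every $j$. So (2) gives $x_1\ge\dots\ge x_k\ge1$, and then
$$\frac1{4\psi_l(\Lambda_l)}\le\frac{x_l}{x_{l+1}}\le\frac{2\Lambda}{\psi_l(\Lambda_l)}\qquad(l<k).$$

We have $1\le b_j\le5\sigma V$ and $1/\theta_i=(1+\sum_jx_jb_j)/x_i$. By (4), the average PAoI is within a factor $O(k\sigma V)$ of $x_1/x_k$. Using (11),
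$$\ln\Big(\frac1k\sum_i\mathbf E[A_i]\Big)=\sigma\big[4V(k-1)+\Phi\big]+O(k\ln\Lambda+\ln\sigma),$$
uniformly over all orders. An order that does not minimize $\Phi$ is therefore worse than the optimum by a factor exceeding $2^{k^c}$. An algorithm with the stated guarantee would minimize $\Phi$, and so decide 3-Partition. ∎

## IV. Arbitrary Buffer Size

Now let buffer $l$ hold $N_l\in\{1,2,\dots,\infty\}$ packets. Each class is served LCFS, and an arrival to a full buffer pushes out its oldest packet. We assume that the mean busy period is finite. This holds if all buffers are finite or if $\sum_j\lambda_jb_j<1$. Blocks, segments and weights are defined as before.

### A. Exact Analysis for M/G/1 Type Queues with LCFS

Let $K^{(n)}_{l,j}$ be the coefficient of $z^n$ in $K_{l,j}(u,z)$. We suppress the argument $u$.

**Theorem 6.** *Theorem 3 holds for arbitrary buffer sizes when (7) is replaced by*
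$$M_{l,j}=\sum_{n\ge0}K^{(n)}_{l,j}H_{\min(n,N_l)}\cdots H_1,\qquad H_t=\sum_{n\ge0}K^{(n)}_{l,l}H_{\min(t-1+n,N_l)}\cdots H_t,\tag{12}$$
*where indices decrease along each product and a product with $n=0$ is the identity. If $N_l<\infty$, the matrices $H_{N_l},\dots,H_1$ are found in turn, each by inverting a triangular matrix whose diagonal entries are at least $\gamma$. If $N_l=\infty$, every $H_t$ equals the minimal nonnegative solution of $H=\sum_nK^{(n)}_{l,l}H^n$.*

*Proof.* At the end of a segment with $\xi=1$, the newest class $i$ packet enters service. A class $i$ packet that enters service at any other time is older than one already served, so it changes neither $Y$ nor $\Delta_i$. Hence $Y$ evolves as in Section III-B. Equations (5) and (6), and the derivation of (8), are unchanged.

Observe the content of buffer $l$ at $(l-1)$-clear completions. From $t\ge1$ it moves, during one level-$(l-1)$ block of type $l$, to $\min(t-1+n,N_l)$, where $n$ is the number of class $l$ arrivals. It therefore decreases by at most one per step. Let $H_t=\mathbf E[e^{-uT}W]$ over the first passage from $t$ to $t-1$, with $W$ omitted if $l<i$. Conditioning on the first block and splitting the rest into successive passages gives (12).

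If $N_l<\infty$, the second equation reads $H_t=K^{(0)}_{l,l}+OH_t$, where $O$ involves only those $H_{t'}$ with $t'>t$. The matrix $O$ is triangular, with diagonal entries at most $1-\varphi_{l-1,l}(\lambda_l)\le1-\gamma$.

If $N_l=\infty$, the passage does not depend on $t$. Iterating the equation from $H=0$ adds up the passages according to the depth of their nested subpassages. The iterates increase to $H$ and stay below every nonnegative solution. ∎

### B. Evaluation in Polynomial Time

Even with buffers of size one, unfolding the recursion evaluates $\psi_j$ at up to $2^k$ subset sums of the rates. We avoid this by storing each function as a piecewise polynomial. The error may grow at every level, but the following lemma gives enough accuracy to absorb that growth.

**Lemma 7.** *Let $f$ be the Laplace transform of a nonnegative measure on $[0,\infty)$ of mass at most $B$. Let $p$ be a polynomial of degree less than $D$ that is within $\varepsilon$ of $f$ at the $D$ Chebyshev nodes of $[c,2c]$, where $c>0$. Then, on $[c,2c]$ and for all $n\ge0$,*
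$$\frac{c^n}{n!}\big|f^{(n)}-p^{(n)}\big|\le(2D^2)^nD\big[\varepsilon+6B(2/3)^D\big].$$

*Proof.* Since $x^te^{-x}/t!\le1$, the $t$th Taylor coefficient of $f$ at $3c/2$ has modulus at most $B(3c/2)^{-t}$. The Taylor polynomial $p_0$ of degree less than $D$ therefore satisfies, on $[c,2c]$,
$$\frac{c^n}{n!}\big|f^{(n)}-p_0^{(n)}\big|\le2^nB\sum_{t\ge D}\binom tn3^{-t}\le3\cdot2^nB(2/3)^D.$$
We use two standard facts about polynomials of degree less than $D$ on $[c,2c]$ [18]. The maximum modulus is at most $D$ times the maximum over the Chebyshev nodes. By Markov's inequality, differentiation multiplies the maximum modulus by at most $2D^2/c$. Applying both facts to $p-p_0$ and adding the bound above proves the lemma. ∎

We assume access to a routine that evaluates each $\psi_j$ at rational points to any number of bits in polynomial time.

**Theorem 8.** *Let all buffers be finite and put $N=\sum_lN_l$. Let $L,r\ge1$ be integers. Suppose that $s>0$ and the $\lambda_j$ are rationals of at most $L$ bits, that $\psi_j(\Lambda)\ge2^{-L}$, and that $\mathbf E[P_j^{r+2}]\le2^L$. Then both transforms in (8), and the first $r$ moments of $A_i$ and $\Delta_i$, can be computed to within $2^{-n}$ in time polynomial in $N,L,r,n$.*

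*For buffers of size one, $\mathbf E[A_i]$ can be computed in time polynomial in $k,L,n$ without the moment condition, if the $b_j$ are given as rationals of at most $L$ bits.*

*Proof.* Call a quantity *tame* if it is at most $2^{\mathrm{poly}(N,L,r)}$.

*Step 1: a priori bounds.* Call each service or idle period a *step*, and call a class $i$ arrival to an empty system a *renewal*. From the start of any step, a renewal occurs within $N+2$ steps with probability at least $p=\gamma^{N+1}\lambda_i/\Lambda$. So the number $\nu$ of steps until the next renewal satisfies $\mathbf P(\nu>t(N+2))\le(1-p)^t$.

Given the past, the length of a step has $L^{r+2}$ norm at most a tame number $\beta$. By Minkowski's inequality, the time $U$ until the next renewal satisfies
$$\|U\|_{r+2}\le\beta\sum_{t\ge1}\mathbf P(\nu\ge t)^{1/(r+2)}\le\frac{\beta(N+2)(r+2)}p.$$
Thus $\|U\|_{r+2}$ is tame, and so is $\|\nu\|_{r+2}$ by the same argument.

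Each entry of the weight of a block or passage is at most $1+\nu+U$. Hence every entry of $M_{l,j}$, $K^{(n)}_{l,j}$ and $H_t$ is the Laplace transform of a nonnegative measure of tame mass.

Let $U_1,U_2$ be consecutive times between renewals, the second containing $\nu_2$ steps. During the second interval the age is at most $U_1+U_2$, and there are between $1$ and $\nu_2$ peaks. Therefore
$$\mathbf E[\Delta_i^{r+1}]\le\Lambda\,\mathbf E[U_2(U_1+U_2)^{r+1}],\qquad\mathbf E[A_i^{r+1}]\le\mathbf E[\nu_2(U_1+U_2)^{r+1}].$$
Both are tame by Hölder's inequality.

*Step 2: computing $Z(s)$.* At level $l$, store $M_{l,j}(0)$ and the values of $M_{l,j}$ at $D$ Chebyshev nodes in each dyadic interval of $I_l=[2^{-L},4^{k-l}2^L]$. There are $O(k+L)$ such intervals. Level $0$ comes from the routine for $\psi_j$.

To compute level $l$ at a point $u\in I_l\cup\{0\}$, merge the terms with $n\ge N_l$ in (12). We then need only $K_{l,j}(u,1)$ and the $K^{(n)}_{l,j}(u)$ with $n<N_l$. By (5) and (6), these are obtained from:

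- the values of $M_{l-1,j}$ at $u$ and $u+s$;
- the scaled derivatives $\lambda_l^nM^{(n)}_{l-1,j}/n!$ at $u+\lambda_l$ and $u+\lambda_l+s$, for $n<N_l$.

All these points lie in $I_{l-1}\cup\{0\}$. Derivatives are taken only in intervals $[c,2c]$ with $\lambda_l\le2c$, so Lemma 7 bounds their errors.

The rest of the level consists of division by $s$, by $s+\lambda_i$ or by the power series $s+\lambda_iz$ up to order $N$, followed by the $N_l$ triangular solves and the matrix products in (12). All quantities are tame, and all scalar divisors have tame reciprocals. Each solve or product of at most $N+1$ factors thus amplifies errors by a tame factor, provided the errors are below the reciprocal of a suitable tame number. The same is then true of the whole level.

Use enough bits for the nodes and the arithmetic that rounding contributes at most $(2/3)^D$ per level; polynomially many bits suffice. The largest error $\varepsilon_l$ stored at level $l$ then satisfies
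$$\varepsilon_l\le ED^{2N+1}\big[\varepsilon_{l-1}+(2/3)^D\big],\qquad\varepsilon_0\le(2/3)^D,$$
where $E\ge1$ is tame and independent of $D$. Hence
$$\varepsilon_k\le(2ED^{2N+1})^k(2/3)^D.$$
A polynomially large $D$ makes all errors as small as required. Since $1-C_{22}\ge\lambda_i/\Lambda$, we obtain $Z(s)$ to any polynomial number of bits in polynomial time.

*Step 3: normalization and moments.* Let $X$ be $A_i$ or $\Delta_i$. The constant $Z(0^+)$ and its reciprocal are tame. By (8), $\psi_i(h)Z(h)$ approximates it with relative error at most $h\mathbf E[X]$. For $1\le m\le r$,
$$\Big|\,h^{-m}\sum_{t=0}^m(-1)^t\binom mt\mathbf E[e^{-thX}]-\mathbf E[X^m]\Big|\le\frac{mh}2\,\mathbf E[X^{m+1}].$$
Taking $h=2^{-\mathrm{poly}(N,L,r,n)}$ and applying Step 2 with a correspondingly larger $L$ gives the transforms and moments.

For the last assertion, apply Step 2 to the scalar recursion (1), where all masses equal one. Lemma 7 supplies $\varphi_{i-1,j}(\lambda_i)$ and its derivative. Equations (2) and (3) then require only divisions by numbers that are at least $\min(\gamma,2^{-L})$. ∎

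For mixtures of exponential distributions with rational parameters, $L$ is polynomial in the input length and $r$. For deterministic service it grows like $\Lambda b_j$. Some dependence of this kind is unavoidable, because the answer itself can be exponentially large. With two buffers of size one, (2) and (4) give $\mathbf E[A_2]\ge b_1[1-\psi_2(\lambda_1)]/\psi_1(\lambda_1)$.

## V. Numerical Study

The traffic-intensity rule already fails for two classes with exponential service, buffers of size one and total load below one. Let source $a$ have arrival rate $1$ and service rate $2$. Let source $b$ have arrival rate $4$ and service rate $9$. Their intensities are $1/2$ and $4/9$, so the rule puts $b$ first. Theorem 2 gives the following values.

| Order | $\varphi_{1,1}(\lambda_2)$ | $\varphi_{1,2}(\lambda_2)$ | $x_1$ | $x_2$ | $\mathbf E[A_a]$ | $\mathbf E[A_b]$ | Average |
|---|---|---|---|---|---|---|---|
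| $a,b$ | $3/10$ | $171/260$ | $733/285$ | $1222/171$ | 1.8364 | 0.5951 | 1.2157 |
| $b,a$ | $45/52$ | $8/13$ | $221/27$ | $5/2$ | 1.9418 | 0.5547 | 1.2483 |

The same values follow from the nine-state Markov chain of [2]. The better order gives priority to the source with the higher traffic intensity.

## VI. Concluding Remarks and Future Work

We characterized the distributions of age and peak age in the non-preemptive priority M/G/1 system with LCFS buffers, for any number of classes, service distributions and buffer sizes. For finite buffers, their transforms and moments can be evaluated in polynomial time. For buffers of size one, sorting by arrival rate is optimal under a common service distribution, while the general ordering problem is NP-hard to approximate.

Three questions remain open here. Our running-time bound does not cover infinite buffers. We have not determined the complexity of the ordering problem when all service times are exponential with distinct rates. Finally, Theorem 4 concerns peak age, and we do not know whether the same order minimizes the time-average age.

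## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" *Proc. IEEE INFOCOM*, 2012.

[2] J. Xu and N. Gautam, "Peak age of information in priority queueing systems," arXiv:1906.12278.

[3] M. Costa, M. Codreanu, and A. Ephremides, "On the age of information in status update systems with packet management," *IEEE Trans. Inf. Theory*, vol. 62, no. 4, 2016.

[4] Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, "A general formula for the stationary distribution of the age of information and its application to single-server queues," *IEEE Trans. Inf. Theory*, vol. 65, no. 12, 2019.

[5] S. K. Kaul and R. D. Yates, "Age of information: Updates with priority," *Proc. IEEE ISIT*, 2018.

[6] A. Maatouk, M. Assaad, and A. Ephremides, "Age of information with prioritized streams: When to buffer preempted packets?" *Proc. IEEE ISIT*, 2019.

[7] J. Xu, I.-H. Hou, and N. Gautam, "Age of information for single buffer systems with vacation server," arXiv:2004.11847.

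[8] E. O. Gamgam and N. Akar, "Exact analytical model of age of information in multi-source status update systems with per-source queueing," arXiv:2110.15024.

[9] B. Karasakal, A. Li, and E. Uysal, "Age of information in time-varying multi-priority queues," arXiv:2605.26247.

[10] R. W. Conway, W. L. Maxwell, and L. W. Miller, *Theory of Scheduling*. Addison-Wesley, 1967.

[11] C. Blondia, "A finite capacity multi-queueing system with priorities and with repeated server vacations," *Queueing Systems*, vol. 5, 1989.

[12] T. Takenaka, "Analysis of a nonpreemptive $\Sigma M_i/G/1(\Sigma N_i)$ system," *Electronics and Communications in Japan (Part I)*, vol. 72, no. 3, 1989.

[13] R. D. Yates, "The age of information in networks: Moments, distributions, and sampling," *IEEE Trans. Inf. Theory*, vol. 66, no. 9, 2020.

[14] M. F. Neuts, *Structured Stochastic Matrices of M/G/1 Type and Their Applications*. Marcel Dekker, 1989.

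[15] C. Derman, G. J. Lieberman, and S. M. Ross, "On the optimal assignment of servers and a repairman," *J. Appl. Probab.*, vol. 17, 1980.

[16] M. N. Katehakis and C. Derman, "Optimal repair allocation in a series system," *Math. Oper. Res.*, vol. 9, no. 4, 1984.

[17] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979.

[18] T. J. Rivlin, *An Introduction to the Approximation of Functions*. Dover, 1981.
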